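\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,esint}
\usepackage[textwidth=16cm,textheight=24cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\dif}{\,\mathrm{d}}
\newcommand*{\Dini}{\mathrm{Dini}}
\newcommand*{\logDini}{\textup{log-Dini}}
\newcommand*{\calD}{\mathcal{D}}
\newcommand*{\calG}{\mathcal{G}}
\newcommand*{\calH}{\mathcal{H}}
\newcommand*{\calM}{\mathcal{M}}
\newcommand*{\calP}{\mathcal{P}}
\newcommand*{\calQ}{\mathcal{Q}}
\newcommand*{\calS}{\mathcal{S}}
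\newcommand*{\one}{\mathbf{1}}

\begin{document}
\allowdisplaybreaks
\title{Intrinsic square functions below the Dini condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Fefferman--Stein inequalities, including the weak type $(1,1)$ endpoint, for intrinsic square functions on spaces of homogeneous type when the modulus of continuity of the test functions satisfies $\int_0^1 \omega(t)\, t^{-1}(\log (e/t))^{-1/2}\dif t<\infty$.
On every doubling and reverse doubling metric space this condition is also necessary.
On these spaces we determine the operator norms up to constants, jointly in the modulus and the aperture: the two contribute additively.
\end{abstract}

\section{Introduction}
Fix a space of homogeneous type $(X,\rho,\mu)$ and numbers $\kappa>1$, $\Phi>0$.
By a \emph{modulus of continuity} we mean a non-decreasing subadditive function $\omega:[0,\infty)\to[0,\infty)$ that vanishes at $0$.
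For $(y,k)\in X\times\Z$, the class $C_\omega(y,k)$ consists of the real functions $\phi$ with integral zero that are supported in $B(y,\kappa^k)$ and satisfy
\[
\abs{\phi(z)}\le \frac{\Phi}{\mu(B(y,\kappa^k))},
\qquad
\abs{\phi(z)-\phi(z')}\le \frac{\omega(\rho(z,z')/\kappa^k)}{\mu(B(y,\kappa^k))}
\qquad (z,z'\in X).
\]
Following Wilson \cite{Wil07} and Zorin-Kranich \cite{ZK16}, we set $A_\omega f(y,k):=\sup_{\phi\in C_\omega(y,k)}\abs{\int f\phi}$ and study the \emph{intrinsic square function}
\[
G_{\omega,\beta}f(x):=\Big(\sum_{k\in\Z}\fint_{B(x,\beta\kappa^k)}A_\omega f(y,k)^2\dif y\Big)^{1/2}
\]
of aperture $\beta\ge1$.
The aperture and the modulus will be measured by
\[
\gamma=\gamma(\beta):=\sup_{x\in X,\,t>0}\frac{\mu(B(x,\beta t))}{\mu(B(x,t))},
\qquad
\norm{\omega}_*:=\int_0^1\frac{\omega(t)}{\sqrt{\log(e/t)}}\frac{\dif t}{t}.
\]
We write $\omega_\Phi:=\min(\omega,\Phi)$, and $M$ is the uncentered Hardy--Littlewood maximal operator.
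The space is \emph{reverse doubling} if there are $C>1$ and $\epsilon>0$ such that $\mu(B(x,Cr))\ge(1+\epsilon)\mu(B(x,r))$ for all $x\in X$ and $r>0$.

\begin{theorem}\label{thm:main}
Let $(X,\rho,\mu)$ be any space of homogeneous type, suppose that $\norm{\omega}_*<\infty$, and put
\begin{equation}\label{eq:K-prod}
K_p:=\gamma^{1/p-1/2}\norm{\omega_\Phi}_*.
\end{equation}
For all weights $v$ and all $f\in L^1_{\mathrm{loc}}(X)$,
\begin{equation}\label{eq:strong}
\int_X (G_{\omega,\beta}f)^p v\lesssim K_p^p\int_X\abs{f}^pMv,
\qquad 1<p\le2,
\end{equation}
and
\begin{equation}\label{eq:weak}
\sup_{\tau>0}\tau\, v\{G_{\omega,\beta}f>\tau\}\lesssim K_1\int_X\abs{f}Mv.
\end{equation}
If the space is reverse doubling, then both inequalities hold with
\begin{equation}\label{eq:K-sum}
K_p:=\norm{\omega_\Phi}_*+\gamma^{1/p-1/2}\omega_\Phi(1).
\end{equation}
\end{theorem}

Throughout, implicit constants depend only on $p$, $\kappa$, the quasi-triangle and doubling constants, and the reverse doubling constants when that property is assumed.
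Since $\omega_\Phi(1)\lesssim\norm{\omega_\Phi}_*$, the sum \eqref{eq:K-sum} is at most a constant times the product \eqref{eq:K-prod}.
The sum is optimal for each individual choice of $\omega$, $\Phi$ and $\beta$, already when $v\equiv1$.

\begin{theorem}\label{thm:sharp}
Suppose that $\rho$ is a metric and that $\mu$ is doubling and reverse doubling.
For every modulus of continuity $\omega$ and all $\Phi>0$, $\beta\ge1$, $1\le p<\infty$,
\begin{equation}\label{eq:sharp}
\norm{G_{\omega,\beta}}_{L^p\to L^{p,\infty}}\sim\norm{\omega_\Phi}_*+\gamma^{1/p-1/2}\omega_\Phi(1).
\end{equation}
For $p>1$ the same holds for the $L^p\to L^p$ norm.
In particular, each of these norms is finite if and only if $\norm{\omega}_*<\infty$.
\end{theorem}

Without reverse doubling, the product \eqref{eq:K-prod} can be the true order of the norm and much larger than the sum; see Remark~\ref{rem:example}.

The closest earlier result is \cite[Theorem 1.3]{ZK16}.
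It is stated in terms of $\norm{\omega}_{\Dini}=\int_0^1\omega(t)\frac{\dif t}{t}$ and $\norm{\omega}_{\logDini}=\int_0^1\omega(t)\abs{\log t}\frac{\dif t}{t}$.
It gives \eqref{eq:strong} for $p=2$ with $(\Phi\norm{\omega}_{\Dini})^{1/2}$ in place of $K_2$.
It also gives \eqref{eq:weak} with $\gamma^{1/2}\norm{\omega}_{\logDini}$ in place of $K_1$, or with $\gamma^{1/2}\norm{\omega}_{\Dini}$ under reverse doubling.
Theorem~\ref{thm:main} contains all three estimates, because
\[
\norm{\omega_\Phi}_*\le\norm{\omega}_{\Dini}\lesssim\norm{\omega}_{\logDini},
\qquad
\norm{\omega_\Phi}_*\le3(\Phi\norm{\omega}_{\Dini})^{1/2}.
\]
For the last inequality, split the integral at $\log(1/t)=\norm{\omega}_{\Dini}/\Phi$.

Two examples show the size of the gain.
If $\omega(t)\sim\abs{\log t}^{-a}$ near $0$, then \cite{ZK16} needs $a>1$, and $a>2$ for the endpoint on a general space.
Here $a>1/2$ suffices in all cases, and $a=1/2$ does not.
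If $X=\R^D$, $\Phi=1$ and $\omega(t)=\min(1,\kappa^Nt)$ with $N\ge1$, then the weak type $(1,1)$ bound in \cite{ZK16} is $\beta^{D/2}N$, whereas the norm has order $\beta^{D/2}+N^{1/2}$.

For the area integral, inequalities with the pair of weights $(v,Mv)$ are due to Chang, Wilson and Wolff \cite{CWW85} and to Chanillo and Wheeden \cite{CW87}.
Wilson \cite{Wil07} obtained them for intrinsic square functions with H\"older test functions.
The sharp powers of the aperture in the unweighted Euclidean setting are in \cite{Aus11,Ler14}.
After \cite{ZK16}, Hormozi, Sawano and Yabuta \cite{HSY21} proved weak type and sparse bounds under Dini conditions for $L^2$ bounded square functions on $\R^D$ given by a single kernel.
Their kernels may have tails and need not have mean zero, and we do not treat that class.
Di Plinio \cite{DiP26} has recently refined the coefficients in the sparse bound for intrinsic square functions with H\"older or higher smoothness.

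The proof of Theorem~\ref{thm:main} has three steps.
First we split the test functions into blocks of $N=2^m$ scales, each of which costs $N^{1/2}$ in $L^2$.
Such blocks are used for singular integrals in \cite{HRT17,Li26}, and related square root gains occur in \cite{Wal72,GH18}.
Next we keep the cost $N^{1/2}$ at the endpoint by estimating the bad part of the Calder\'on--Zygmund decomposition in $L^2$, a device that goes back to \cite{Fef70,Chr88}.
Finally we show that the aperture only matters in a region where the square function can be estimated without any smoothness or cancellation.
This last step gives \eqref{eq:K-sum}.

Inserting \eqref{eq:weak} into the stopping time argument of \cite[\S5]{ZK16} yields a sparse bound.
The notation is explained in Section~\ref{sec:cubes}.

\begin{corollary}\label{cor:sparse}
Let $K_1$ be as in either case of Theorem~\ref{thm:main}.
For every $f\in L^1_{\mathrm{loc}}(X)$ and $k_0\in\Z$ there is a sparse collection $\calS\subset\calD$ such that, for all $x\in X$,
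\[
\sum_{k\le k_0}\fint_{B(x,\beta\kappa^k)}A_\omega f(y,k)^2\dif y
\lesssim K_1^2\sum_{P\in\calS}\one_P(x)\Big(\inf_{c\in\mathbb{C}}\fint_{P^*}\abs{f-c}\Big)^2.
\]
\end{corollary}

The two weight estimates of \cite[Corollary 1.7]{ZK16} use the square function only through a sparse bound of this form.
They therefore hold with $K_1$ in place of $\gamma^{1/2}\norm{\omega}_{\logDini}$.
In particular,
\[
\norm{G_{\omega,\beta}}_{L^p(w)\to L^p(w)}\lesssim K_1[w]_{A_p}^{\max(1/2,1/(p-1))},
\qquad 1<p<\infty.
\]
The lower bounds in Theorem~\ref{thm:sharp} are proved in Appendices~\ref{sec:modulus} and~\ref{sec:aperture}.

\section{Dyadic cubes}\label{sec:cubes}
As is customary, $\mu$ is a Borel measure, balls are open and have finite positive measure, and $L^1_{\mathrm{loc}}$ means integrable on balls.
By \cite{PS09} there are $\theta\in(0,1]$ and a metric $d$ with $d\sim\rho^\theta$.
If $\rho$ is a metric, we take $d=\rho$ and $\theta=1$.

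By \cite{HK12} there are countable Borel partitions $\calD_k$, $k\in\Z$, of $X$ such that $\calD_k$ refines $\calD_{k+1}$ and each $Q\in\calD_k$ has a center $c_Q$ with
\[
B(c_Q,c\kappa^k)\subset Q\subset B(c_Q,C\kappa^k).
\]
(If $\kappa$ is close to $1$, apply that construction to a power of $\kappa$ and repeat generations.)
Cubes from different generations are regarded as different elements of $\calD=\bigsqcup_k\calD_k$, and $k(Q)$ denotes the generation of $Q$.
We write $Q\preceq P$ if $Q\subset P$ and $k(Q)\le k(P)$; maximality refers to this order.
We put $Q^*:=B(c_Q,C_*\kappa^{k(Q)})$ for a fixed, sufficiently large constant $C_*$.
By doubling, $\mu(Q^*)\sim\mu(Q)$, and a ball of radius $\lesssim\kappa^k$ meets $Q^*$ for only boundedly many $Q\in\calD_k$.
A collection $\calS\subset\calD$ is \emph{sparse} if its members $P$ have pairwise disjoint subsets of measure at least $\mu(P)/2$.

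To each cube we attach the bump function
\[
\eta_P(z):=\big(1-\kappa^{-\theta k(P)}d(z,P)\big)_+.
\]
It equals $1$ on $P$ and vanishes outside $B(c_P,C\kappa^{k(P)})$.
Hence there is a constant $C_0$ such that
\begin{equation}\label{eq:overlap}
1\le\sum_{P\in\calD_k}\eta_P^2\le\sum_{P\in\calD_k}\eta_P\le\sum_{P\in\calD_k}\one_{\{\eta_P\ne0\}}\le C_0.
\end{equation}
The functions $\chi_P:=\eta_P/\sum_{P'\in\calD_k}\eta_{P'}$, $P\in\calD_k$, form a partition of unity, and
\begin{equation}\label{eq:chi}
\abs{\chi_P(z)-\chi_P(z')}\lesssim(\rho(z,z')/\kappa^{k(P)})^\theta.
\end{equation}

\section{$L^2$ estimates}
The function $\omega_\Phi$ is again a modulus of continuity, so
\begin{equation}\label{eq:subadd}
\omega_\Phi(st)\le2s\,\omega_\Phi(t),\qquad s\ge1.
\end{equation}
Abbreviate $\omega_j:=\omega_\Phi(\kappa^{-j})$.
Then $\omega_{j+1}\le\omega_j\lesssim\omega_{j+1}$, and
\begin{equation}\label{eq:discrete}
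\norm{\omega_\Phi}_*\sim\sum_{j\ge1}j^{-1/2}\omega_j\sim\sum_{m\ge0}2^{m/2}\omega_{2^m}.
\end{equation}
Until the appendices we assume that this quantity is finite; in particular, $\omega_j\to0$.

Let $\phi\in C_\omega(y,k)$ and $u=\mu(B(y,\kappa^k))\phi$.
Then $\abs{u(z)-u(z')}\le2\omega_\Phi(\rho(z,z')/\kappa^k)$.
Since $u$ has mean zero on $B(y,\kappa^k)$, it follows that $\abs{u}\lesssim\omega_0$.
Consequently,
\begin{equation}\label{eq:trivial}
A_\omega f(y,k)\lesssim\omega_0\,a_f(y,k),
\qquad\text{where } a_f(y,k):=\fint_{B(y,\kappa^k)}\abs{f}.
\end{equation}

For an integer $N\ge1$ and $Q\in\calD$, let $\calH_N(Q)$ be the set of real functions $\psi$ that vanish outside $Q^*$ and satisfy
\[
\int\psi=0,\qquad\abs{\psi}\le1,\qquad\abs{\psi(z)-\psi(z')}\le\big(\kappa^{N-k(Q)}\rho(z,z')\big)^\theta.
\]
Put $L_Nf(Q):=\mu(Q)^{-1}\sup_{\psi\in\calH_N(Q)}\abs{\int f\psi}$.

\begin{lemma}\label{lem:blocks}
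If $y\in Q\in\calD_k$, then $A_\omega f(y,k)\lesssim\sum_{m\ge0}\omega_{2^m}L_{2^{m+1}}f(Q)$.
\end{lemma}
\begin{proof}
Let $u$ be as above, and for $N\ge1$ define
\[
u_N:=\sum_{P\in\calD_{k-N}}u_P\chi_P,\qquad u_P:=\frac{\int u\chi_P}{\int\chi_P}.
\]
Then $\int u_N=\int u=0$, and $u_N$ vanishes outside $Q^*$ because $C_*$ is large.
Suppose that $\rho(z,z')\le\kappa^{k-N}$.
Only boundedly many $\chi_P$ are non-zero at $z$ or at $z'$, and for these $\abs{u_P-u(z)}\lesssim\omega_N$.
Using \eqref{eq:chi} we get
\begin{align*}
\abs{u_N(z)-u(z)}&=\abs[\Big]{\sum_P(u_P-u(z))\chi_P(z)}\lesssim\omega_N,\\
\abs{u_N(z)-u_N(z')}&=\abs[\Big]{\sum_P(u_P-u(z))(\chi_P(z)-\chi_P(z'))}\lesssim\omega_N\big(\kappa^{N-k}\rho(z,z')\big)^\theta.
\end{align*}
It follows that $u_{2N}-u_N\in C\omega_N\calH_{2N}(Q)$.
Indeed, the first estimate gives the size condition, and hence the H\"older condition at distances above $\kappa^{k-2N}$.
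The second gives the H\"older condition at smaller distances.
In the same way, $\abs{u_1}\lesssim\omega_0\lesssim\omega_1$ gives $u_1\in C\omega_1\calH_2(Q)$.
Now integrate $f$ against the uniformly convergent series $u=u_1+\sum_{m\ge0}(u_{2^{m+1}}-u_{2^m})$.
\end{proof}

Write $\delta_j:=\min(1,\kappa^{\theta(N-j)})$, so that $\sum_{j\ge0}\delta_j\lesssim N$.
If $\psi\in\calH_N(Q)$, $k(P)\le k(Q)$, and $b$ has integral zero and vanishes outside $P^*$, then
\begin{equation}\label{eq:cancel}
\abs[\Big]{\int b\psi}=\abs[\Big]{\int_{P^*}b\,(\psi-\psi(c_P))}\lesssim\delta_{k(Q)-k(P)}\norm{b}_1.
\end{equation}
The next lemma is essentially a special case of \cite[Lemma 3.1]{ZK16}, which in turn follows \cite{FJW91}.

\begin{lemma}\label{lem:bessel}
We have $\sum_{Q\in\calD}\mu(Q)L_Nf(Q)^2\lesssim N\norm{f}_2^2$.
\end{lemma}
\begin{proof}
Choose arbitrary $\psi_Q\in\calH_N(Q)$, and fix $Q$ and $j\ge0$.
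Among the cubes $P$ with $P^*\cap Q^*\ne\emptyset$, those of generation $k(Q)-j$ have total measure $\lesssim\mu(Q)$, and there are boundedly many of generation $k(Q)+j$.
Thus \eqref{eq:cancel} gives
\[
\sum_{P\in\calD}\abs[\Big]{\int\psi_P\psi_Q}\lesssim\mu(Q)\sum_{j\ge0}\delta_j\lesssim N\mu(Q).
\]
By Schur's test with the weights $\mu(Q)^{1/2}$, the Gram matrix of the functions $\mu(Q)^{-1/2}\psi_Q$ has norm $\lesssim N$.
Equivalently, $\sum_Q\mu(Q)^{-1}\abs{\int f\psi_Q}^2\lesssim N\norm{f}_2^2$.
Take the supremum over the choices of $\psi_Q$.
\end{proof}

We now truncate this estimate according to the size of
\[
\calM f(y,k):=\sup_{l\ge k}a_f(y,l).
\]

\begin{lemma}\label{lem:truncated}
Let $0<\lambda\le\infty$, and let $\calQ_\lambda$ be the set of cubes $Q$ that contain a point $y$ with $\calM f(y,k(Q))\le\lambda$.
Then
\[
\sum_{Q\in\calQ_\lambda}\mu(Q)L_Nf(Q)^2\lesssim N\int_X\abs{f}\min(\abs{f},\lambda).
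\]
\end{lemma}
\begin{proof}
Lemma~\ref{lem:bessel} handles the case $\lambda=\infty$, and also the contribution of $f\one_{\{\abs{f}\le\lambda\}}$.
It remains to bound the contribution of $h:=f\one_{\{\abs{f}>\lambda\}}$ by $CN\lambda\norm{h}_1$.
We may assume that $h\in L^1$ and $\calQ_\lambda\ne\emptyset$.

There is a constant $C_1$ such that, for $Q\in\calQ_\lambda$ and $P\in\calD$,
\begin{equation}\label{eq:large-cubes}
k(P)\ge k(Q)\ \text{ and }\ P\cap B(c_Q,C_*\kappa^{k(P)})\ne\emptyset
\quad\Longrightarrow\quad
\fint_P\abs{h}\le C_1\lambda.
\end{equation}
Indeed, if $y\in Q$ is as in the definition of $\calQ_\lambda$, then such a cube $P$ lies in a ball $B(y,\kappa^l)$ of comparable measure with $l\ge k(Q)$.
In particular, all sufficiently high ancestors of any given cube satisfy the conclusion of \eqref{eq:large-cubes}.
So each cube with $\fint_P\abs{h}>C_1\lambda$ lies in a maximal such cube.
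Let $\calP$ be the set of these maximal cubes, and write
\[
h=g+b,\qquad b=\sum_{P\in\calP}b_P,\qquad b_P=\one_P\Big(h-\fint_Ph\Big).
\]
By maximality, doubling and martingale convergence, $\norm{g}_\infty\lesssim\lambda$.
Moreover, $\norm{g}_1\le\norm{h}_1$ and $\sum_P\norm{b_P}_1\le2\norm{h}_1$.
By Lemma~\ref{lem:bessel}, $g$ contributes $\lesssim N\norm{g}_2^2\lesssim N\lambda\norm{h}_1$.

For $Q\in\calQ_\lambda$ we estimate $L_Nb(Q)$ in two ways.
The first does not involve $N$:
\[
L_Nb(Q)\le\mu(Q)^{-1}\int_{Q^*}(\abs{h}+\abs{g})\lesssim\lambda.
\]
For the second, note that by \eqref{eq:large-cubes} every $P\in\calP$ that meets $Q^*$ has $k(P)<k(Q)$.
So \eqref{eq:cancel} gives
\[
\mu(Q)L_Nb(Q)\lesssim\sum_{P\in\calP:\ k(P)<k(Q),\ P\cap Q^*\ne\emptyset}\delta_{k(Q)-k(P)}\norm{b_P}_1.
\]
A given $P$ occurs here for boundedly many $Q$ of each generation.
Multiplying the two estimates and summing over $Q$, we obtain
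\[
\sum_{Q\in\calQ_\lambda}\mu(Q)L_Nb(Q)^2\lesssim\lambda\sum_{P\in\calP}\norm{b_P}_1\sum_{j\ge1}\delta_j\lesssim N\lambda\norm{h}_1.\qedhere
\]
\end{proof}

Let us say that $F:X\times\Z\to[0,\infty]$ is \emph{controlled by $f$ with constant $K$} if
\[
\sum_{k\in\Z}\int_X\one_T(y,k)F(y,k)^2\dif y\le K^2\int_E\abs{f}\min(\abs{f},\lambda)
\]
for all $0<\lambda\le\infty$ and all measurable sets $T\subset X\times\Z$ and $E\subset X$ such that
\begin{equation}\label{eq:admissible}
B(y,\kappa^k)\subset E\quad\text{and}\quad\calM f(y,k)\le\lambda\qquad\text{for all }(y,k)\in T.
\end{equation}

\begin{lemma}\label{lem:A-controlled}
The function $A_\omega f$ is controlled by $f$ with constant $\lesssim\norm{\omega_\Phi}_*$.
\end{lemma}
\begin{proof}
On $T$ we have $A_\omega f=A_\omega(f\one_E)$ and $\calM(f\one_E)\le\lambda$, so we may assume that $f$ vanishes outside $E$.
If $(y,k)\in T$, then the cube of generation $k$ containing $y$ belongs to $\calQ_\lambda$.
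By Lemma~\ref{lem:blocks}, Minkowski's inequality and Lemma~\ref{lem:truncated},
\[
\norm{\one_TA_\omega f}_{L^2(X\times\Z)}\lesssim\sum_{m\ge0}\omega_{2^m}2^{m/2}\Big(\int_E\abs{f}\min(\abs{f},\lambda)\Big)^{1/2}.
\]
Now use \eqref{eq:discrete}.
\end{proof}

For $\alpha\ge1$ put
\[
\calG_\alpha F(x):=\Big(\sum_{k\in\Z}\fint_{B(x,\alpha\kappa^k)}F(y,k)^2\dif y\Big)^{1/2},
\]
so that $G_{\omega,\beta}f=\calG_\beta(A_\omega f)$.
We introduce the weight by the level set argument of \cite{CWW85}, as in \cite[\S3]{ZK16}.

\begin{lemma}\label{lem:weighted}
If $F$ is controlled by $f$ with constant $1$, then for all $\alpha\ge1$ and $0<\lambda\le\infty$,
\[
\int_X\big(\calG_\alpha(F\one_{\{\calM f\le\lambda\}})\big)^2v\lesssim\int_X\abs{f}\min(\abs{f},\lambda)Mv.
\]
\end{lemma}
\begin{proof}
Let $T_t$ be the set of $(y,k)$ with $\calM f(y,k)\le\lambda$ and $\fint_{B(y,\alpha\kappa^k)}v>t$.
By Fubini's theorem and doubling, the left-hand side is
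\[
\lesssim\int_0^\infty\sum_k\int_X\one_{T_t}(y,k)F(y,k)^2\dif y\dif t.
\]
Since $\alpha\ge1$, the sets $T_t$ and $E=\{Mv>t\}$ satisfy \eqref{eq:admissible}.
The last expression is therefore at most $\int_0^\infty\int_{\{Mv>t\}}\abs{f}\min(\abs{f},\lambda)\dif\mu\dif t$, which is the right-hand side.
\end{proof}

Lemmas~\ref{lem:A-controlled} and~\ref{lem:weighted} with $\lambda=\infty$ prove \eqref{eq:strong} for $p=2$.
They also give the upper bounds in Theorem~\ref{thm:sharp} for $p>2$, because $M$ is bounded on $L^{(p/2)'}$ and hence
\[
\norm{G_{\omega,\beta}f}_p^2=\sup_{v\ge0,\ \norm{v}_{(p/2)'}=1}\int(G_{\omega,\beta}f)^2v\lesssim\norm{\omega_\Phi}_*^2\norm{f}_p^2.
\]

\section{Weak type $(1,1)$ and $L^p$ estimates}
In this section $1\le p<2$.
We write $Y_p$ for $L^p(v)$ if $p>1$ and for $L^{1,\infty}(v)$ if $p=1$.
We use the Fefferman--Stein inequality \cite{FS71},
\begin{equation}\label{eq:FS}
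t\,v\{Mh>t\}\lesssim\int_X\abs{h}Mv,
\end{equation}
which on spaces of homogeneous type follows from the Vitali covering lemma.
For an integer $n\ge0$ let
\[
U_n:=\{(y,k):\calM f(y,k)\le2\calM f(y,k+n)\}.
\]
On this set, apertures up to $\kappa^n$ cost nothing.

\begin{lemma}\label{lem:cone}
Let $F$ be controlled by $f$ with constant $1$, and let $\alpha\ge1$.
Then
\[
\norm{\calG_\alpha F}_{Y_p}\lesssim\Gamma^{1/p-1/2}\norm{f}_{L^p(Mv)}
\]
with $\Gamma=\gamma(\alpha)$.
If $F$ vanishes outside $U_n$ and $\alpha\le\kappa^n$, then this holds with $\Gamma=1$.
\end{lemma}
\begin{proof}
Given $\tau>0$, put $\lambda:=\Gamma^{1/2}\tau$, $h:=f\one_{\{\abs{f}>\lambda/4\}}$ and $\Omega:=\{Mh>\lambda/(4\Gamma)\}$.
We claim that
\begin{equation}\label{eq:off-Omega}
\calG_\alpha F=\calG_\alpha(F\one_{\{\calM f\le\lambda\}})\quad\text{on }X\setminus\Omega.
\end{equation}
Suppose that $\rho(x,y)<\alpha\kappa^k$, $F(y,k)\ne0$ and $\calM f(y,k)>\lambda$.
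We must show that $x\in\Omega$.

In the first case, there is $l\ge k$ with $a_h(y,l)>\lambda/4$.
The ball $B(y,\alpha\kappa^l)$ contains $x$, so $Mh(x)>\lambda/(4\gamma(\alpha))$.
In the second case $\calM f(y,k+n)>\lambda/2$, so there is $l\ge k+n$ with $a_h(y,l)>\lambda/4$.
Now $B(y,\kappa^l)$ itself contains $x$, so $Mh(x)>\lambda/4$.
This proves \eqref{eq:off-Omega}.

Apply \eqref{eq:FS} to $\Omega$, and apply Chebyshev's inequality and Lemma~\ref{lem:weighted} on its complement.
Since $\Gamma/\lambda=\lambda/\tau^2$, this gives
\begin{align*}
v\{\calG_\alpha F>\tau\}
&\lesssim\frac{\Gamma}{\lambda}\int_{\{\abs{f}>\lambda/4\}}\abs{f}Mv+\frac1{\tau^2}\int_X\abs{f}\min(\abs{f},\lambda)Mv\\
&\lesssim\frac1{\tau^2}\int_X\abs{f}\min(\abs{f},\Gamma^{1/2}\tau)Mv.
\end{align*}
The case $p=1$ follows at once.
For $1<p<2$, multiply by $p\tau^{p-1}$ and integrate, using
\[
\int_0^\infty\tau^{p-3}s\min(s,\Gamma^{1/2}\tau)\dif\tau=\Big(\frac1{p-1}+\frac1{2-p}\Big)\Gamma^{1-p/2}s^p.\qedhere
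\]
\end{proof}

Lemmas~\ref{lem:A-controlled} and~\ref{lem:cone} prove Theorem~\ref{thm:main} with the constant \eqref{eq:K-prod}.
To reach \eqref{eq:K-sum} we need a different argument outside $U_n$.
Let $S$ be the set of $(y,k)$ such that
\[
\calM f(y,k+1)\le2^i<a_f(y,k)\qquad\text{for some }i\in\Z,
\]
and put $H:=\one_Sa_f$.

\begin{lemma}\label{lem:H}
The function $H$ is controlled by $f$ with constant $\lesssim1$, and
\begin{equation}\label{eq:shift}
a_f(y,k)\le2\sum_{j=0}^{n-1}H(y,k+j)\qquad\text{for all }(y,k)\notin U_n.
\end{equation}
\end{lemma}
\begin{proof}
If $(y,k)\in S$ and $k'>k$, then $a_f(y,k')\le2^i<a_f(y,k)$ for some $i$.
So, for fixed $y$, each interval $(2^i,2^{i+1}]$ contains $H(y,k)$ for at most one $k$.
Under \eqref{eq:admissible} we have $H(y,k)\le\min(M(f\one_E)(y),\lambda)$ on $T$.
Summing a geometric series and using the weak type $(1,1)$ of $M$, we obtain
\begin{align*}
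\sum_k\int_X\one_TH^2
&\lesssim\int_X\min(M(f\one_E),\lambda)^2
=\int_0^\lambda2t\,\mu\{M(f\one_E)>t\}\dif t\\
&\lesssim\int_0^\lambda\int_{E\cap\{\abs{f}>t/2\}}\abs{f}\dif\mu\dif t
\le2\int_E\abs{f}\min(\abs{f},\lambda).
\end{align*}

Now let $(y,k)\notin U_n$.
Then $\calM f(y,k+n)$ is finite, and hence $0<\calM f(y,k)<\infty$.
Choose $i$ with $2^i<\calM f(y,k)\le2^{i+1}$; then $\calM f(y,k+n)<2^i$.
So there is a largest $k'$ with $a_f(y,k')>2^i$, and $k\le k'<k+n$.
We have $(y,k')\in S$ and $a_f(y,k)\le2^{i+1}<2H(y,k')$, which proves \eqref{eq:shift}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} with the constant \eqref{eq:K-sum}]
Iterating the reverse doubling property gives $\nu>0$ such that
\begin{equation}\label{eq:RD}
\mu(B(x,sr))\gtrsim s^\nu\mu(B(x,r)),\qquad s\ge1.
\end{equation}
Choose $n\ge0$ with $\kappa^{n-1}<\beta\le\kappa^n$.
For $0\le j<n$ we have $\beta\kappa^{-j}\ge1$, and \eqref{eq:RD} gives $\gamma(\beta\kappa^{-j})\lesssim\kappa^{-\nu j}\gamma$.
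By \eqref{eq:trivial}, \eqref{eq:shift} and a shift of the summation index $k$,
\[
G_{\omega,\beta}f\lesssim\calG_\beta(\one_{U_n}A_\omega f)+\omega_0\sum_{j=0}^{n-1}\calG_{\beta\kappa^{-j}}H.
\]
By Lemma~\ref{lem:A-controlled} and the second case of Lemma~\ref{lem:cone}, the first term has $Y_p$ norm $\lesssim\norm{\omega_\Phi}_*\norm{f}_{L^p(Mv)}$.
By Lemma~\ref{lem:H} and the first case of Lemma~\ref{lem:cone},
\[
\norm{\calG_{\beta\kappa^{-j}}H}_{Y_p}\lesssim(\kappa^{-\nu j}\gamma)^{1/p-1/2}\norm{f}_{L^p(Mv)}.
\]
For $1<p<2$ we sum over $j$ by the triangle inequality.
For $p=1$ we take $c=1-\kappa^{-\nu/4}$ and estimate
\[
v\Big\{\sum_j\calG_{\beta\kappa^{-j}}H>\tau\Big\}
\le\sum_jv\{\calG_{\beta\kappa^{-j}}H>c\kappa^{-\nu j/4}\tau\}
\lesssim\frac{\gamma^{1/2}}{\tau}\int_X\abs{f}Mv.
\]
Since $\omega_0=\omega_\Phi(1)$, this completes the proof.
\end{proof}

Taking $v\equiv1$ gives the remaining upper bounds in Theorem~\ref{thm:sharp}.

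\section{Sparse domination}
\begin{proof}[Proof of Corollary~\ref{cor:sparse}]
Let $\kappa^{n-1}<\beta\le\kappa^n$, and for $Q\in\calD_{k+n}$ put
\[
\Theta(Q):=\sup_{x'\in Q}\fint_{B(x',\beta\kappa^k)}A_\omega f(y,k)^2\dif y.
\]
It is enough to bound $\sum_{k(Q)\le k_0+n}\Theta(Q)\one_Q$.

If $x,x'\in Q\in\calD_{k+n}$, then $B(x',\beta\kappa^k)\subset B(x,C\beta\kappa^k)$, and these balls have comparable measure.
If $Q\preceq P$, then all test functions involved in $\Theta(Q)$ have mean zero and vanish outside $P^*$.
Hence, for every constant $c$,
\[
\sum_{Q\preceq P}\Theta(Q)\one_Q\lesssim\big(G_{\omega,C\beta}((f-c)\one_{P^*})\big)^2.
\]
Put $\Lambda_P:=(C'K_1\inf_c\fint_{P^*}\abs{f-c})^2$.
Since $\gamma(C\beta)\lesssim\gamma$, inequality \eqref{eq:weak} with $v\equiv1$ shows that, for a large constant $C'$, the left-hand side exceeds $\Lambda_P$ on a set of measure at most $\mu(P)/2$.

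Call the maximal cubes $P'\preceq P$ with $\sum_{P'\preceq Q\preceq P}\Theta(Q)>\Lambda_P$ the successors of $P$.
Their total measure is at most $\mu(P)/2$.
So the smallest collection $\calS$ that contains $\calD_{k_0+n}$ and is closed under taking successors is sparse.

Assign each $Q$ with $k(Q)\le k_0+n$ to the minimal $P\in\calS$ with $Q\preceq P$.
The cubes that are assigned to $P$ and contain a given point form a chain descending from $P$.
None of them lies in a successor of $P$, so all partial sums of $\Theta$ along this chain are at most $\Lambda_P$.
Therefore $\sum_{k(Q)\le k_0+n}\Theta(Q)\one_Q\le\sum_{P\in\calS}\Lambda_P\one_P$.
\end{proof}

\appendix
\section{Optimality of the condition on the modulus}\label{sec:modulus}
Assume the hypotheses of Theorem~\ref{thm:sharp} and put $K:=\norm{G_{\omega,\beta}}_{L^p\to L^{p,\infty}}$.
We prove that $K\gtrsim\norm{\omega_\Phi}_*$, where the right-hand side may be infinite.
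We may assume that $\omega_0>0$.
We will use the cutoff functions
\[
\zeta_{y,r}(z):=\min\big(1,(2-2\rho(y,z)/r)_+\big).
\]
They are $2/r$-Lipschitz, equal $1$ on $B(y,r/2)$, and vanish outside $B(y,r)$.

Let $J$ be a large integer and $x_0\in X$, and put $B_0:=B(x_0,\beta\kappa^J)$ and $B_1:=B(x_0,3\beta\kappa^J)$.
With independent uniformly distributed signs $(\epsilon_P)_{P\in\calD}$, define
\[
f_n:=\sum_{P\in\calD_n}\epsilon_P\eta_P,\qquad f:=\one_{B_1}\sum_{n=-J}^Jf_n.
\]
The function $f$ depends on finitely many signs.
By \eqref{eq:overlap} and Khintchine's inequality,
\begin{equation}\label{eq:f-norm}
\E\norm{f}_p^p\lesssim J^{p/2}\mu(B_0).
\end{equation}
Fix $1\le k\le J$ and $y$ with $B(y,\kappa^k)\subset B_1$, and write $V:=\mu(B(y,\kappa^k))$.

\begin{lemma}\label{lem:random}
There is a constant $N_0$ with the following property.
For $N_0\le N\le J$ there is a random function $\psi_N$ that vanishes outside $B(y,\kappa^k/2)$, has integral zero, is bounded by $2$, has Lipschitz constant $\lesssim\kappa^{N-k}$, and satisfies
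\[
\E\int f\psi_N\gtrsim N^{1/2}V.
\]
\end{lemma}
\begin{proof}
Put $s:=\sum_{k-N<n\le k}f_n$, $t:=(C_0N)^{-1/2}$ and $\zeta:=\zeta_{y,\kappa^k/2}$.
Define
\[
\psi_N:=\zeta\cdot(\sin(ts)-q),\qquad q:=\frac{\int\zeta\sin(ts)}{\int\zeta}\in[-1,1].
\]
Since $f_n$ is $2C_0\kappa^{-n}$-Lipschitz, all assertions except the last are immediate.
On $B_1$, the function $f-s$ has expectation zero and is independent of $\psi_N$.
Therefore
\begin{equation}\label{eq:two-terms}
\E\int f\psi_N=\E\int s\psi_N\ge\int\zeta\,\E[s\sin(ts)]-\E\abs[\Big]{\int\zeta s}.
\end{equation}
By \eqref{eq:overlap}, at every point $\sigma^2:=\E s^2$ lies in $[N,C_0N]$.
Also $\E s^4\le3\sigma^4$.
The inequality $s\sin(ts)\ge ts^2-t^3s^4/6$ now gives
\[
\E[s\sin(ts)]\ge t\sigma^2(1-t^2\sigma^2/2)\ge\tfrac12(N/C_0)^{1/2}.
\]
So the first term in \eqref{eq:two-terms} is $\gtrsim N^{1/2}V$.

For $P\in\calD_n$ with $n\le k$ and $\zeta\eta_P\not\equiv0$, doubling and \eqref{eq:RD} give
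\[
\int\zeta\eta_P\lesssim\mu(B(c_P,\kappa^n))\lesssim\kappa^{\nu(n-k)}V.
\]
Moreover, $\sum_{P\in\calD_n}\int\zeta\eta_P\le C_0V$.
Hence
\[
\E\abs[\Big]{\int\zeta s}^2=\sum_{k-N<n\le k}\sum_{P\in\calD_n}\Big(\int\zeta\eta_P\Big)^2\lesssim V^2.
\]
So the second term in \eqref{eq:two-terms} is $\lesssim V$, and it is absorbed by the first once $N_0$ is large.
\end{proof}

We combine these functions into a single test function.
Put $b_N:=\omega_{2N}-\omega_{2N+2}$ for $N_0\le N<J$ and $b_J:=\omega_{2J}$.
Then $b_N\ge0$ and $\sum_{N=j}^Jb_N=\omega_{2j}$ for $N_0\le j\le J$.
Let $u:=\sum_{N=N_0}^Jb_N\psi_N$, so that $\abs{u}\le2\Phi$.
For $t=\rho(z,z')/\kappa^k>0$ we have
\[
\abs{u(z)-u(z')}\lesssim\sum_{N:\ \kappa^{-2N}\le t}b_N+\sum_{N:\ \kappa^{-2N}>t}b_N\kappa^Nt.
\]
The first sum telescopes and is at most $\omega_\Phi(t)$.
In the second, \eqref{eq:subadd} gives $b_N\le\omega_{2N}\le2\kappa^{-2N}t^{-1}\omega_\Phi(t)$, so that sum is $\lesssim\omega_\Phi(t)$ as well.
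Hence $cu/V\in C_\omega(y,k)$ for a constant $c>0$.
By Lemma~\ref{lem:random} and summation by parts,
\begin{equation}\label{eq:EA}
\E A_\omega f(y,k)\gtrsim\sum_{N=N_0}^Jb_NN^{1/2}\ge\frac12\sum_{j=N_0}^Jj^{-1/2}\omega_{2j}=:I_J.
\end{equation}

For $x\in B_0$ let
\[
Z(x):=\Big(\sum_{k=1}^J\fint_{B(x,\beta\kappa^k)}A_\omega f(y,k)^2\dif y\Big)^{1/2}\le G_{\omega,\beta}f(x).
\]
Every $(y,k)$ occurring here satisfies $B(y,\kappa^k)\subset B_1$.
Minkowski's inequality and \eqref{eq:EA} therefore give $\E Z(x)\gtrsim J^{1/2}I_J$.
Since $Z(x)$ is a finite seminorm of a Rademacher sum, the Kahane--Khintchine inequality gives $\E Z(x)^2\lesssim(\E Z(x))^2$.
By the Paley--Zygmund inequality, $Z(x)>cJ^{1/2}I_J$ with probability $\gtrsim1$.
Integrating over $B_0$ and using \eqref{eq:f-norm}, we find
\[
\mu(B_0)\lesssim\E\,\mu\{G_{\omega,\beta}f>cJ^{1/2}I_J\}\lesssim\frac{K^p\,\E\norm{f}_p^p}{J^{p/2}I_J^p}\lesssim\frac{K^p}{I_J^p}\mu(B_0).
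\]
Thus $K\gtrsim\sup_JI_J$.
By \eqref{eq:discrete}, monotonicity and $\omega_0\lesssim\omega_{2N_0}$, this supremum is $\gtrsim\norm{\omega_\Phi}_*$.

\section{Optimality of the aperture term}\label{sec:aperture}
We keep the hypotheses of Appendix~\ref{sec:modulus} and finish the proof of Theorem~\ref{thm:sharp} by showing that $K\gtrsim\gamma^{1/p-1/2}\omega_0$.
As in the Euclidean examples of \cite{Aus11} and \cite[Appendix B]{ZK16}, a single bump suffices.

Choose $x_0$ and $r$ with $\mu(B(x_0,\beta r))\ge\frac12\gamma\mu(B(x_0,r))$, and choose $k$ with $3r\le\kappa^k<3\kappa r$.
By \eqref{eq:RD} there is a constant $\delta\in(0,1)$ such that $q:=\int\zeta_{x_0,\delta r}/\int\zeta_{x_0,r}\le1/2$.
Put
\[
\psi:=\zeta_{x_0,\delta r}-q\zeta_{x_0,r},\qquad f:=\one_{B(x_0,\delta r/2)}.
\]
The function $\psi$ has integral zero, is bounded by $1$, has Lipschitz constant $\lesssim\kappa^{-k}$, and is at least $1/2$ where $f\ne0$.
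By \eqref{eq:subadd} we have $\omega_0\min(1,t)\le2\omega_\Phi(t)$.
So for every $y\in B(x_0,r)$ the function $c\omega_0\psi/\mu(B(y,\kappa^k))$ belongs to $C_\omega(y,k)$, and $A_\omega f(y,k)\gtrsim\omega_0$.

If $x\in B(x_0,\beta r)$, then $B(x,\beta\kappa^k)$ contains $B(x_0,r)$ and has measure $\lesssim\gamma\mu(B(x_0,r))$.
Hence $G_{\omega,\beta}f\gtrsim\gamma^{-1/2}\omega_0$ on $B(x_0,\beta r)$.
This ball has measure at least $\frac12\gamma\norm{f}_p^p$, which gives the claim.

\begin{remark}\label{rem:example}
For $1\le p<2$, reverse doubling cannot be omitted from the second part of Theorem~\ref{thm:main}.
Let $R=\kappa^J\ge2$, and equip $X=\{0,1\}\cup\{R,2R,\dots,nR\}$ with the Euclidean distance and counting measure.
The doubling constant is bounded independently of $J$ and $n$.
Take $\Phi=1$, $\omega(t)=\min(1,Rt)$ and $\beta=2nR$.
Then $\gamma=n+2$, $\omega_\Phi(1)=1$ and $\norm{\omega_\Phi}_*\sim J^{1/2}$.

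For $1\le k\le J$ we have $\frac14(\one_{\{0\}}-\one_{\{1\}})\in C_\omega(0,k)$, and $B(x,\beta\kappa^k)=X$ for all $x$.
Hence $G_{\omega,\beta}\one_{\{0\}}\ge\frac14(J/\gamma)^{1/2}$ everywhere, and
\[
\norm{G_{\omega,\beta}}_{L^p\to L^{p,\infty}}\gtrsim\gamma^{1/p-1/2}\norm{\omega_\Phi}_*.
\]
So \eqref{eq:K-prod} is attained, and its ratio to \eqref{eq:K-sum} tends to infinity as $J,n\to\infty$.
\end{remark}

\end{document}
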